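\documentclass{amsart}
\usepackage{amssymb}
\title{Extender Based Radin Forcing Without Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
We give a short proof of Merimovich's theorem on extender based Radin forcing.
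An extender sequence on $\kappa$ yields a forcing which has the Prikry
property, is proper for models of size $\kappa$, preserves all cardinals, and
raises $2^\kappa$ to the size of the extenders. According to the length of the
sequence, $\kappa$ gets a prescribed cofinality, stays regular, or stays
measurable.

The proof uses no trees. The homogeneity theorem for dense open sets is
replaced by an induction principle for conditions whose measure one sets have
been erased.
\end{abstract}
\maketitle

\section{Introduction}
Prikry \cite{Prikry} showed that a measurable cardinal $\kappa$ can be given
cofinality $\omega$ with all cardinals preserved. Magidor \cite{Magidor}
reached uncountable cofinalities by using a sequence of measures. Radin
\cite{Radin} allowed sequences longer than $\kappa$, and then $\kappa$ may stay
regular or even measurable; see also Mitchell \cite{Mitchell}. Gitik and
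Magidor \cite{GM} put an extender in place of Prikry's measure, so that a single
forcing both singularizes $\kappa$ and raises $2^\kappa$. Segal \cite{Segal} did
the same for Magidor's forcing, and Merimovich \cite{Mer} for Radin's.

Merimovich's theorem says that, under GCH, an extender sequence gives a
cardinal preserving forcing in which the size of the extenders determines
$2^\kappa$, while the length of the sequence determines how large $\kappa$
remains. Its proof rests on a homogeneity theorem for dense open sets, stated in
terms of trees of measure one sets. Merimovich later simplified the forcing
\cite{Mer11,Mer17}. The simplest treatment we know of is \cite{Mer17}, where
conditions carry sets rather than trees. There, too, dense sets are analyzed by
trees of arbitrary finite height, the information along such trees has to be
glued together, and the properties of $\kappa$ are read off from this analysis.

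We prove the theorem, stated in full as Theorem~\ref{main}, without that
analysis. The \emph{core} of a condition is what remains when its measure one
sets are erased. Conditions with the same core are compatible, so the two
components of a condition can be handled separately. This saves work in three
places.
\begin{enumerate}
\item An induction principle for cores, Theorem~\ref{induction}, replaces the
homogeneity theorem. Measure one sets then have to be glued for one added point
only.
\item The regularity of $\kappa$ is a second application of the same principle.
\item Properness needs no chain of models and no shrinking of measure one sets.
\end{enumerate}
Like \cite{Mer11,Mer17}, we use a new presentation of the forcing, and we do not
claim that it is isomorphic to the poset of \cite{Mer}.
Proposition~\ref{translate} shows that the hypotheses of \cite{Mer} imply ours.
For measurability we assume only a repeat point. An additional closure
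assumption is made in \cite{Mer}, but it is already absent from \cite{Mer17}.

Several ingredients are borrowed. The measures generated by $(j\rest d)^{-1}$,
the operations $\dn$ and $\up$, and the use of Cohen conditions generic over an
elementary submodel come from Merimovich's papers \cite{Mer07,Mer11,Mer17}.
Keeping one value at each coordinate and overwriting it goes back to \cite{Mer};
compare also \cite{GJ}. The three sets in Lemma~\ref{sets}, the diagonalization
in Theorem~\ref{induction}, the bounding of indices in Theorem~\ref{regular},
the computation of cofinalities, and the ultrafilter defined from a repeat point
adapt classical arguments for Radin forcing, for which see
\cite[Section~5]{Gitik}. What we add is the reduction to cores and the shorter
route it allows. No lemma from these works is used.

The paper is arranged as follows. Section~\ref{s:seq} defines extender sequences
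and constructs them from an embedding. Section~\ref{s:forcing} defines the
forcing, and Section~\ref{s:basic} gives its chain condition and its generic
objects. Section~\ref{s:dense} proves the induction principle.
Sections~\ref{s:prikry} and~\ref{s:proper} prove Prikry's condition and
properness, and Section~\ref{s:card} deduces that cardinals are preserved.
Section~\ref{s:kappa} treats the cofinality, regularity and measurability of
$\kappa$. Section~\ref{s:main} collects the results, and
Section~\ref{s:remarks} has some remarks.

We assume GCH throughout, and take for granted only the basic theory of forcing
and of elementary embeddings. We write $q\le p$ when $q$ is stronger than $p$.

\section{Extender sequences}\label{s:seq}
\subsection{Points and measures}
The next three definitions are made together, by recursion on $\kappa$. An
extender sequence, or \emph{node} for short, will be a triple
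\[
u=\seq{\kappa,I,\seq{E_\xi\mid\xi<\ell}},
\]
where $\kappa$ is inaccessible and $I$ is a set of ordinals which is empty if and
only if $\ell=0$. We call $\kappa$ the critical point and $\ell$ the length, and
write $\kappa_u$, $I_u$, $\ell_u$ when the node has to be named.

\begin{definition}
Let $\ell>0$. A \emph{point} of $u$ is a pair $\nu=\seq{v,\pi}$ such that
\begin{enumerate}
\item $v\in V_\kappa$ is a node,
\item $\pi$ is a one-to-one partial function from $I$ to $\kappa$, and
$|\pi|\le\kappa_v$,
\item $\ran\pi\subseteq I_v$ if $\ell_v>0$.
\end{enumerate}
A node of length $0$ has no points. The set of points of $u$ is $O_u$.
\end{definition}
We write $v_\nu,\kappa_\nu,I_\nu,\ell_\nu$ for $v,\kappa_v,I_v,\ell_v$. We use
$\nu$ also for the function $\pi$, and put $\nu\rest d=\seq{v,\pi\rest d}$. We
write $\mu<\nu$ if $v_\mu$ and $\ran\mu$ belong to $V_{\kappa_\nu}$.

Points can be composed. If $\mu$ is a point of $v_\nu$, then
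$\mu\nu=\seq{v_\mu,\mu\circ\nu}$ is a point of $u$, and $\mu\nu<\nu$.
Conversely, if $\mu<\nu$ are points of $u$ and $\ell_\nu>0$, then
$\mu/\nu=\seq{v_\mu,\mu\circ\nu^{-1}}$ is a point of $v_\nu$, and
$(\mu/\nu)\nu=\mu\rest\dom\nu$.

\begin{definition}
A \emph{support} is a nonempty $d\subseteq I$ with $|d|\le\kappa$. A set of
points \emph{has support $d$} if membership of $\nu$ depends only on
$\nu\rest d$. A function on such a set has support $d$ if its value at $\nu$
also depends only on $\nu\rest d$. Let $\cB_u$ be the algebra of subsets of
$O_u$ which have a support, with $\cB_u=\{\emptyset\}$ if $\ell=0$. Let $\cC_u$
be the set of partial functions from $I$ to $V_\kappa$ of size at most $\kappa$.
For $f\in\cC_u$, $A\in\cB_u$ and $\nu\in O_u$ put
\[
f\dn\nu=(f\circ\nu^{-1})\rest I_\nu,\qquad
A\dn\nu=\{\mu\in O_{v_\nu}\mid\mu\nu\in A\}.
\]
\end{definition}
Both are empty when $\ell_\nu=0$. If $A$ has support $d$, then $A\dn\nu$ depends
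only on $\nu\rest d$ and belongs to $\cB_{v_\nu}$. The algebra $\cB_u$ is closed
under unions of size $\kappa$, and for each support $d$ there are only $\kappa$
points of the form $\nu\rest d$.

A member of $\cB_u$ is \emph{large} if it belongs to every $E_\xi$, and
\emph{positive} if it belongs to some $E_\xi$. ``For $\xi$-almost all $\nu$''
means for all $\nu$ in some member of $E_\xi$.

\begin{definition}
The triple $u$ is an \emph{extender sequence} if each $E_\xi$ is an ultrafilter
of $\cB_u$ with the following properties.
\begin{itemize}
\item[(E1)] For each $\rho<\kappa$, $\xi$-almost all $\nu$ have
$\kappa_\nu>\rho$. If $A_t\in E_\xi$ for all $t\in V_\kappa$, then
$\{\nu\mid\forall t\in V_{\kappa_\nu}\ \nu\in A_t\}\in E_\xi$.
\item[(E2)] For each $e\colon\kappa\to I$, $\xi$-almost all $\nu$ satisfy
$\dom\nu\cap\ran e=e[\kappa_\nu]$.
\item[(E3)] Let $\nu\mapsto g_\nu$ and $\nu\mapsto B_\nu$ be functions with a
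support, defined on a set in $E_\xi$. If $f\in\cC_u$ and
$f\dn\nu\subseteq g_\nu\in\cC_{v_\nu}$, there is $g\supseteq f$ in $\cC_u$ with
$g\dn\nu=g_\nu$ for $\xi$-almost all $\nu$. If $B_\nu\in\cB_{v_\nu}$, there is
$B\in\cB_u$ with $B\dn\nu=B_\nu$ for $\xi$-almost all $\nu$.
\item[(E4)] For $B\in\cB_u$, the set $B\dn\nu$ is large for $\xi$-almost all
$\nu$ if and only if $B\in E_\eta$ for all $\eta<\xi$.
\end{itemize}
An ordinal $\tau<\ell$ is a \emph{repeat point} if every member of $\cB_u$ which
lies in $E_\eta$ for all $\eta<\tau$ is large. In particular $\tau>0$.
\end{definition}
By (E1), each $E_\xi$ is $\kappa$-complete. By (E1) and (E2), for each
$f\in\cC_u$ a large set of $\nu$ satisfy $f\dn\nu\in\cC_{v_\nu}$, and for each
point $\mu$ a large set of $\nu$ satisfy $\mu<\nu$ and
$\dom\mu\subseteq\dom\nu$. Applying (E4) to $\emptyset$, we see that if $\xi>0$
then $\xi$-almost all $\nu$ have $\ell_\nu>0$. Applying it to the complement of a
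set $X$, we get
\begin{equation}\label{positive}
\text{if $X\in E_\eta$ and $\eta<\xi$, then $X\dn\nu$ is positive for
$\xi$-almost all $\nu$.}
\end{equation}

\begin{lemma}\label{diag}
For each support $d$ there is a large set $R_d$ with these properties.
\begin{enumerate}
\item If $\mu<\nu$ are in $R_d$, then $\dom\mu\cap d\subseteq\dom\nu$.
\item Suppose sets $A(\vec\mu)\in\cB_u$ are assigned to some finite sequences
$\vec\mu$ from $R_d$, depending only on the restrictions of the points to $d$.
Then there is $A\subseteq R_d$, belonging to every $E_\xi$ that contains all the
assigned sets, such that $\nu\in A(\vec\mu)$ whenever $\nu\in A$ and all members
of $\vec\mu$ are $<\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\colon\kappa\to d$ be onto and put
$R_d=\{\nu\mid\dom\nu\cap d=e[\kappa_\nu]\}$. Then (1) is clear. For
$\mu\in R_d$, the pair $\seq{v_\mu,\mu\circ e\rest\kappa_\mu}$ codes
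$\mu\rest d$, and it lies in $V_{\kappa_\nu}$ whenever $\mu<\nu$. So (2) follows
from (E1).
\end{proof}

\subsection{Extender sequences from an embedding}\label{s:j}
Let $j\colon V\to M$ be elementary with critical point $\kappa$. Let
$I\subseteq j(\kappa)$ be infinite, with ${}^\kappa I\subseteq M$. Put
$u_0=\seq{\kappa,\emptyset,\emptyset}$, and
$u_\xi=\seq{\kappa,I,\seq{E_\eta\mid\eta<\xi}}$ for $\xi>0$. The sets $O$, $\cB$,
$\cC$ are the same for all $\xi>0$. As long as $u_\xi\in j(V_\kappa)$, define
\[
m_\xi(d)=\seq{u_\xi,(j\rest d)^{-1}},\qquad
A\in E_\xi\iff m_\xi(d)\in j(A),
\]
where $d$ is a support of $A\in\cB$. The choice of $d$ is immaterial, because
$m_\xi(d')\rest j(d)=m_\xi(d)$ for $d\subseteq d'$.

\begin{lemma}\label{construct}
Every $u_\ell$ obtained in this way is an extender sequence.
\end{lemma}
\begin{proof}
Suppose $u_\xi\in j(V_\kappa)$ is a node. Then it is a node in $M$. This is clear
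for $\xi=0$. If $\xi>0$, each member of $O$, $\cB$ or $\cC$ is coded by a
function from $\kappa$ to $I$ and a subset of $V_\kappa$. So $M$ computes these
three sets correctly, and (E1)--(E4) pass down to $M$. For $d=\ran e$ with
$e\colon\kappa\to I$, we have
$(j\rest d)^{-1}=\{\seq{j(e)(i),e(i)}\mid i<\kappa\}\in M$. Hence
$m=m_\xi(d)\in j(O)$, and $E_\xi$ is an ultrafilter of $\cB$.

Property (E1) holds because $\kappa_m=\kappa$, and (E2) because
$\dom m=j(e)[\kappa]$. If $\xi=0$, then $\ell_m=0$ and (E3), (E4) are trivial.
Let $\xi>0$. For $\mu\in O$ we have $\mu m=j(\mu\rest d)$, since $|\mu|<\kappa$.
Therefore, for $f\in\cC$, $B\in\cB$ and $d$ large enough,
\[
j(f)\dn m=f,\qquad j(B)\dn m=B.
\]
The second equation gives (E4). For (E3), take $g=j(\nu\mapsto g_\nu)(m)$ and
$B=j(\nu\mapsto B_\nu)(m)$, and apply the equations to $f$, $g$ and $B$.
\end{proof}

We compare this with the hypothesis of \cite{Mer}. There an extender sequence
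system $\bar E$ has a $\kappa^+$-directed index set $\cA\subseteq j(\kappa)$ with
least element $\kappa$, and projections satisfying
$j(\pi_{\beta,\alpha})(\beta)=\alpha$ when $\beta$ is above $\alpha$. Its
ultrafilter $E_\beta(\xi)$ is generated by
$\seq{\beta,\bar E\rest\xi}\in j(V_\kappa)$. At a repeat point $\tau$ the systems
$\bar E$ and $\bar E\rest\tau$ give the same forcing, so
$\bigcap_{\xi<\tau}E_\beta(\xi)=\bigcap_{\xi<\ell}E_\beta(\xi)$ for all $\beta$.

\begin{proposition}\label{translate}
Suppose $j$ generates such a system $\bar E$ of length $\ell$. Then the
construction above, with $I=\cA$, reaches $u_\ell$, and every repeat point of
$\bar E$ is a repeat point of $u_\ell$.
\end{proposition}
\begin{proof}
Given $e\colon\kappa\to\cA$, choose $\beta$ above $\ran e$. Put
$\pi_i=\pi_{\beta,e(i)}$ and $\gamma^0=\pi_{\beta,\kappa}(\gamma)$. Since
$e(i)=j(\pi_i)(\beta)$ for all $i<\kappa$, we have $e\in M$.

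By recursion on $\rho$ we convert each system $\bar F$ on $\rho$ into a node
$\Phi(\rho,\bar F)$ with the same length and index set. With $e$, $\beta$,
$\pi_i$ chosen for $\bar F$ as above, its $\xi$th ultrafilter, on sets with
support $\ran e$, is the image of $F_\beta(\xi)$ under
\begin{equation}\label{push}
\seq{\gamma,\bar H}\longmapsto
\bigl\langle\Phi(\gamma^0,\bar H),\
\{\seq{e(i),\pi_i(\gamma)}\mid i<\gamma^0\}\bigr\rangle .
\end{equation}
If this does not define a node, put $\Phi(\rho,\bar F)=\emptyset$. For $\xi<\ell$
the value $\Phi(\kappa,\bar E\rest\xi)$ is computed correctly in $M$. If it equals
$u_\xi$, then $u_\xi\in j(V_\kappa)$, and the image of \eqref{push} under $j$
sends $\seq{\beta,\bar E\rest\xi}$ to $m_\xi(\ran e)$. So \eqref{push} carries
$E_\beta(\xi)$ to $E_\xi$, and by induction
$u_\xi=\Phi(\kappa,\bar E\rest\xi)$ for all $\xi\le\ell$. The map \eqref{push}
does not depend on $\xi$, which gives the assertion about repeat points.
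\end{proof}

\section{The forcing $P_u$}\label{s:forcing}
\begin{definition}
A \emph{block} is a triple $\seq{w,f,A}$ where $w$ is a node, $f\in\cC_w$, and
$A\in\cB_w$ is large. A \emph{condition} is a sequence of blocks
\[
\seq{w_0,f_0,A_0}\cat\dotsb\cat\seq{w_n,f_n,A_n}
\]
such that, for $i<n$, the node $w_i$ belongs to $V_{\kappa_{w_{i+1}}}$ and to
$V_{\kappa_\nu}$ for every $\nu\in A_{i+1}$. The set of conditions with last node
$u$ is $P_u$. We call $q$ a \emph{direct extension} of $p$, and write
$q\le^*p$, if $q$ has the same nodes as $p$, each function of $q$ includes the
corresponding function of $p$, and each set of $q$ is included in the
corresponding set of $p$.
\end{definition}

\begin{definition}
Let $a=\seq{w,f,A}$ be a block and $\nu$ a point of $w$. Put
$A\up\nu=\{\mu\in A\mid\nu<\mu\}$, and define $f\up\nu$ on $\dom f$ by
\[
(f\up\nu)(\alpha)=
\begin{cases}
f(\alpha)&\text{if }\alpha\notin\dom\nu,\\
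\nu(\alpha)&\text{if }\alpha\in\dom\nu\text{ and }\ell_\nu>0,\\
\seq{f(\alpha),\nu(\alpha)}&\text{if }\alpha\in\dom\nu\text{ and }\ell_\nu=0.
\end{cases}
\]
The point $\nu$ is \emph{addable} to $a$ if $\nu\in A$ and
$\seq{v_\nu,f\dn\nu,A\dn\nu}$ is a block. To \emph{add} it is to replace $a$ by
\[
\seq{v_\nu,f\dn\nu,A\dn\nu}\cat\seq{w,f\up\nu,A\up\nu}.
\]
We write $q\le p$ if $q$ arises from $p$ by finitely many direct extensions and
additions of points. Adding $\nu_1,\dots,\nu_n$ in turn, always to the last
block, gives $p_{\seq{\nu_1,\dots,\nu_n}}$.
\end{definition}
So a new block takes over the old values of $f$, and $f\up\nu$ records where
they went. A block of length $0$ is trivial and cannot store them, which is the
reason for the third clause.

The points addable to a block form a large set, by (E4). Addition is monotone:
if $b\le^*a$ and $\nu$ is addable to $b$, then it is addable to $a$ and
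$b_{\seq\nu}\le^*a_{\seq\nu}$.

\begin{lemma}\label{assoc}
Let $\nu$ be a point of $w$, let $\mu$ be a point of $v_\nu$, and let $z$ belong
to $\cC_w$ or $\cB_w$. Then
\[
z\dn\mu\nu=(z\dn\nu)\dn\mu,\qquad
(z\up\mu\nu)\dn\nu=(z\dn\nu)\up\mu,\qquad
(z\up\mu\nu)\up\nu=z\up\nu,
\]
except that for $z\in\cB_w$ the middle equation is only an inclusion $\supseteq$
unless $\dom\mu\subseteq\ran\nu$. Hence adding $\mu$ to the first block of
$a_{\seq\nu}$ gives a direct extension of $a_{\seq{\mu\nu,\nu}}$, and gives
exactly this condition if $\dom\mu\subseteq\ran\nu$.
\end{lemma}
\begin{proof}
The first equation is associativity of composition. For functions, the second
holds because $\mu\nu$ acts at $\alpha$ as $\mu$ acts at $\nu(\alpha)$. The third
holds because $\ell_\nu>0$ and $\dom\mu\nu\subseteq\dom\nu$, so $\nu$ overwrites
every change made by $\mu\nu$. For sets, the second uses
$\ran\mu\nu\subseteq\ran\mu$, with equality if $\dom\mu\subseteq\ran\nu$, and the
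third uses $\mu\nu<\nu$.
\end{proof}

\begin{corollary}\label{normal}
Every extension of a block $a$ is a direct extension of some
$a_{\seq{\nu_1,\dots,\nu_n}}$, where $n\ge0$ and $\nu_1<\dots<\nu_n$.
\end{corollary}
\begin{proof}
By monotonicity and Lemma~\ref{assoc}, the conditions of this form are closed
under adding a point. Adding $\mu$ to the block of $\nu_i$ inserts $\mu\nu_i$
just before $\nu_i$ in the list.
\end{proof}

\begin{definition}
The \emph{core} of a condition is the sequence
$\seq{w_0,f_0}\cat\dotsb\cat\seq{w_n,f_n}$ obtained by erasing its sets.
\end{definition}
Direct extensions and additions of points make sense for cores. If $f$ is the
last function of a core $x$, then $x_{\seq\nu}$ depends only on $\nu\rest\dom f$,
and it is a core for a large set of $\nu$. If $p$ has core $x$ and $y\le^*x$,
then $p$ has a direct extension with core $y$. Intersecting sets, we see that
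\emph{if the core of $q$ directly extends the core of $p$, then $p$ and $q$ have
a common direct extension}.

\section{Basic properties of $P_u$}\label{s:basic}
From now on $u=\seq{\kappa,I,\seq{E_\xi\mid\xi<\ell}}$ is a node with $\ell>0$,
unless we say otherwise, and $G\subseteq P_u$ is generic.

Write $P/p$ for the set of extensions of $p$. Every step in an extension acts on
each block separately, so
\[
P/(s\cat t)\simeq P/s\times P/t .
\]
Here $s$ may be empty, and then $P/s$ is trivial. If $w$ is the first node of
$t$, then $P/s\in V_{\kappa_w}$, and the direct extensions of $t$ are
$\kappa_w$-closed under $\le^*$. When $s\cat t\in G$, we write $G_s$ for the
induced generic filter on $P/s$.

\begin{claim}\label{cc}
$P_u$ has the $\kappa^{++}$-chain condition.
\end{claim}
\begin{proof}
Among $\kappa^{++}$ conditions, $\kappa^{++}$ agree except in the last block. By
the $\Delta$-system lemma, two of these have compatible last functions. Take the
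union of the functions and the intersection of the sets.
\end{proof}

A node other than $u$ is \emph{generic} if it occurs in a member of $G$. Generic
nodes are ordered by their critical points, and $C_G$ is the set of these
critical points. Let $\seq{w,f,A}$ be a block of some $p\in G$. By
Corollary~\ref{normal}, every generic node between $w$ and the preceding node of
$p$, if any, is $v_\nu$ for some $\nu\in A$.

\begin{claim}\label{club}
$C_G$ is closed and unbounded in $\kappa$.
\end{claim}
\begin{proof}
It is unbounded by density. Let $\gamma\in\kappa\setminus C_G$. By density there
is $p\in G$ such that, in its first block with critical point above $\gamma$, all
points have $\kappa_\nu>\gamma$. Then $C_G\cap\gamma$ is empty or has a largest
element.
\end{proof}

\begin{claim}\label{many}
In $V[G]$ there is a one-to-one map from $I$ to the subsets of $(V_\kappa)^V$.
\end{claim}
\begin{proof}
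Let $p$ have last block $a=\seq{u,f,A}$ and next to last node $w$. Call $\alpha$
\emph{active} in $p$ if $\alpha\in\dom f$ and $\alpha\in\dom\nu$ for all
$\nu\in A$. Let $T_\alpha$ be the set of the pairs $\seq{w,f(\alpha)}$ arising
from conditions $p\in G$ in which $\alpha$ is active.

We check that $T_\alpha$ is a function. Let $r\le p$. The part of $r$ above $w$
is a direct extension $b_1\cat\dotsb\cat b_{n+1}$ of some
$a_{\seq{\nu_1,\dots,\nu_n}}$. Let $F_i$ be the function of $b_i$ if its node has
positive length, and the projection of pairs to their first coordinate
otherwise. Put $f_0=f$ and $f_i=f_{i-1}\up\nu_i$. As $\alpha\in\dom\nu_i$, we
have $f_{i-1}(\alpha)=F_i(f_i(\alpha))$. Thus
$f(\alpha)=F_1\circ\dotsb\circ F_{n+1}(\alpha)$, which depends only on $r$ and
$w$. So two members of $G$ with the same $w$ give the same value.

Let $\alpha\ne\beta$. Every condition has an extension in which both are active.
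After adding one more point, the last function differs at $\alpha$ and $\beta$,
because points are one-to-one. Hence $T_\alpha\ne T_\beta$.
\end{proof}

\section{An induction principle for dense sets}\label{s:dense}
Fix a large regular $\chi$. Call $N\prec H_\chi$ \emph{suitable} if
$|N|=\kappa$, $V_\kappa\subseteq N$, ${}^{<\kappa}N\subseteq N$ and $u\in N$. A
\emph{variant} of $f\in\cC_u$ is a member of $\cC_u$ which has the same domain
and differs from $f$ in fewer than $\kappa$ places. For instance, $f\up\nu$ is a
variant of $f$.

\begin{definition}
A function $f\in\cC_u$ is \emph{$N$-generic} if the following holds for every
variant $f'$ of $f$ and every $Z\subseteq\cC_u$ in $N$: if some member of $Z$
includes $f'$, then some member of $Z\cap N$ is included in $f'$.
\end{definition}

\begin{lemma}\label{generic}
If $N$ is suitable, every $f_0\in\cC_u\cap N$ extends to an $N$-generic function.
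\end{lemma}
\begin{proof}
Write $f\oplus h=h\cup f\rest(\dom f\setminus\dom h)$. List as $\seq{Z_i,h_i}$,
$i<\kappa$, the pairs in $N$ with $Z_i\subseteq\cC_u$, $h_i\in\cC_u$ and
$|h_i|<\kappa$. We build an increasing sequence of functions $f_i\in N$, taking
unions at limits. If some member of $Z_i$ includes $f_i\oplus h_i$, choose such a
member $g_i\in N$ and put $f_{i+1}=g_i\oplus f_i$. Then
$g_i\subseteq f_{i+1}\oplus h_i$. Otherwise put $f_{i+1}=f_i$.

Let $f=\bigcup_{i<\kappa}f_i$, and let $f'$ and $Z$ be as in the definition.
Since $\dom f\subseteq N$, there is $i$ with $Z=Z_i$ and $f'=f\oplus h_i$. A
member of $Z$ which includes $f'$ also includes $f_i\oplus h_i$. If there is one,
then $g_i$ was chosen, and $g_i\subseteq f'$.
\end{proof}

Let $W$ be a set of cores of members of $P_u$. Call $W$ \emph{open} if it is
closed under direct extensions, and let $W^+$ be the set of cores which have a
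direct extension in $W$.

\begin{lemma}\label{functions}
Let $N$ be suitable, let $W\in N$ be open, and let $x$ be a core whose last
function is a variant of an $N$-generic function. If $x_{\seq\nu}\in W^+$ for
$\xi$-almost all $\nu$, then there is $x'\le^*x$ such that $x'_{\seq\nu}\in W$
for $\xi$-almost all $\nu$.
\end{lemma}
\begin{proof}
Write $x=y\cat\seq{u,f}$. For each relevant $\nu$ choose a direct extension
$y_\nu\cat\seq{v_\nu,g_\nu}\cat\seq{u,h_\nu}\in W$ of $x_{\seq\nu}$, depending
only on $x_{\seq\nu}$. The set
\[
Z_\nu=\{h\in\cC_u\mid y_\nu\cat\seq{v_\nu,g_\nu}\cat\seq{u,h}\in W\}
\]
is in $N$ and contains $h_\nu\supseteq f\up\nu$. By genericity it has a member
included in $f\up\nu$. As $W$ is open, it contains every member of $\cC_u$ that
includes $f\up\nu$.

There are fewer than $\kappa$ direct extensions of $y$, so $y_\nu$ is a fixed
$y'$ for $\xi$-almost all $\nu$. By (E3) there is $g\supseteq f$ with
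$g\dn\nu=g_\nu$ for $\xi$-almost all $\nu$. Since $g\up\nu\supseteq f\up\nu$, the
core $x'=y'\cat\seq{u,g}$ is as required.
\end{proof}

\begin{theorem}\label{induction}
Let $a\in P_u$ be a single block, and let $W$ be an open set of cores such that
\begin{itemize}
\item[(a)] the conditions with core in $W$ are dense below $a$,
\item[(b)] if $x_{\seq\nu}\in W$ for a positive set of $\nu$, then $x\in W$.
\end{itemize}
Then some direct extension of $a$ has its core in $W$.
\end{theorem}
\begin{proof}
Take a suitable $N$ containing $a$ and $W$. By Lemma~\ref{generic}, extend $a$
directly to $\seq{u,f,A_0}$ with $f$ being $N$-generic, and let $x$ be the core of
this block. Suppose $x\notin W^+$. Whenever $x_{\seq{\vec\mu}}$ is a core outside
$W^+$, the set
\[
A(\vec\mu)=\{\nu\mid x_{\seq{\vec\mu,\nu}}\notin W^+\}
\]
is large. Indeed, if its complement were positive, Lemma~\ref{functions} and (b)
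would put $x_{\seq{\vec\mu}}$ in $W^+$.

Let $A$ be the large set which Lemma~\ref{diag} gives for these sets and a
support $d\supseteq\dom f$, and put $b=\seq{u,f,A_0\cap A}$. By induction on $n$,
no $b_{\seq{\nu_1,\dots,\nu_n}}$ has its core in $W^+$. By
Corollary~\ref{normal}, no extension of $b$ has its core in $W$, contrary to (a).
\end{proof}

\section{Prikry's condition}\label{s:prikry}
Lemma~\ref{functions} glued functions together. The next lemma glues sets. In it
and in its corollary, $x$ is a core, $\seq{w,f}$ is one of its entries, and
$x^\nu$ is the result of adding a point $\nu$ of $w$ at that entry. We use
$p^\nu$ in the same way for a condition $p$ with core $x$. The ultrafilters are
those of $w$.

\begin{lemma}\label{sets}
Let $\nu\mapsto r_\nu$ be a function with a support, defined on a set
$X\in E_\xi$, such that $r_\nu$ is a condition with core $x^\nu$.
\begin{enumerate}
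\item There is $p$ with core $x$ below which $\{r_\nu\mid\nu\in X\}$ is predense.
\item If $\xi$ is a repeat point, there is $p$ with core $x$ such that
$p^\nu\le^*r_\nu$ for $\xi$-almost all $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write
\[
r_\nu=s_\nu\cat\seq{v_\nu,f\dn\nu,B_\nu}\cat\seq{w,f\up\nu,A_\nu}\cat t_\nu .
\]
Shrinking $X$, we may assume that $s_\nu$ is a fixed $s$ and, by (E3), that
$B_\nu=B\dn\nu$ for a fixed $B$. If $\xi=0$ we take $B=\emptyset$, and if $\xi>0$
we assume $\ell_\nu>0$ throughout $X$. By (E4), $B\in E_\eta$ for all $\eta<\xi$.
The $t_\nu$ have the same core and there are at most $\kappa_w$ of them, so
intersecting their sets gives a common direct extension $t$.

Let $d\supseteq\dom f$ be a support of $B$ and of $\nu\mapsto r_\nu$. By
Lemma~\ref{diag} there is a large $A\subseteq R_d$ with
$A\up\nu\subseteq A_\nu$ for all $\nu\in X\cap A$. We may assume that
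$s\cat\seq{w,f,A}\cat t$ is a condition. If $\xi$ is a repeat point, then $B$ is
large, and $p=s\cat\seq{w,f,A\cap B}\cat t$ satisfies (2).

For (1), put
\[
B'=\{\mu\in B\mid B\dn\mu\text{ is large}\},\qquad
Y=\{\mu\mid X\dn\mu\text{ is positive}\}.
\]
By (E4), $B'\in E_\eta$ for $\eta<\xi$, and by \eqref{positive}, $Y\in E_\eta$
for $\eta>\xi$. So $a=\seq{w,f,A\cap(B'\cup X\cup Y)}$ is a block. Let
$p=s\cat a\cat t$. By the factorization, it suffices to show that each $q\le a$
is compatible with the two middle blocks of some $r_\nu$.

Add a point of $X$ to the last block of $q$. Then
$q\le^*a_{\seq{\nu_1,\dots,\nu_n}}$ with $\nu_n\in X$. Let $k$ be least with
$\nu_k\in X\cup Y$. If $\nu_k\notin X$, the positive set $X\dn\nu_k$ contains a
point $\mu$ addable to the $k$th block of $q$. Adding it inserts $\mu\nu_k\in X$
just before $\nu_k$. So we may assume that $\nu_1,\dots,\nu_{k-1}\in B'$ and
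$\nu=\nu_k\in X$.

For $i<k$ put $\mu_i=\nu_i/\nu$. By Lemma~\ref{diag}(1), $\mu_i\nu$ and $\nu_i$
have the same restriction to $d$. Hence $\mu_i\in B_\nu$, and
$B_\nu\dn\mu_i=B\dn\nu_i$ is large. By Lemma~\ref{assoc}, the points
$\mu_1,\dots,\mu_{k-1}$ can be added in turn to
$b=\seq{v_\nu,f\dn\nu,B_\nu}$, and the result has the same core as the first $k$
blocks of $a_{\seq{\nu_1,\dots,\nu_n}}$. So the first $k$ blocks of $q$ are
compatible with $b$. The remaining blocks of $q$ extend the last block of
$a_{\seq{\nu_1,\dots,\nu_k}}$. By the same lemma that block has function
$f\up\nu$, and its set is included in $A\up\nu\subseteq A_\nu$. So they extend
$\seq{w,f\up\nu,A_\nu}$.
\end{proof}

Write $x\Vdash^*\sigma$ if some condition with core $x$ forces $\sigma$. This is
inherited by direct extensions of $x$. It implies that every condition with core
$x$ has a direct extension forcing $\sigma$.

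\begin{corollary}\label{onemeasure}
If $x^\nu\Vdash^*\sigma$ for a positive set of $\nu$, then $x\Vdash^*\sigma$.
\end{corollary}
\begin{proof}
Choose witnesses $r_\nu$ depending only on $x^\nu$, and use
Lemma~\ref{sets}(1).
\end{proof}

\begin{theorem}\label{prikry}
Let $u$ be any node and $p\in P_u$.
\begin{enumerate}
\item Every statement $\sigma$ of the forcing language is decided by a direct
extension of $p$.
\item Let $p=s\cat t$, let $\delta$ be less than the critical point of the first
node of $t$, and let $\sigma_i$, $i<\delta$, be statements. Then there are
$t^*\le^*t$ and a sequence of sets $S_i\subseteq P/s$ such that $s\cat t^*$
forces, for every $i$, that $\sigma_i$ holds if and only if $G_s$ meets $S_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
First let $p$ be a single block. If $\ell=0$, it has no proper extension and (1)
is trivial. Otherwise apply Theorem~\ref{induction} to
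\[
W=\{x\mid x\Vdash^*\sigma\text{ or }x\Vdash^*\neg\sigma\}.
\]
Hypothesis (a) is clear, and (b) follows from Corollary~\ref{onemeasure}.

Next, (2) follows from (1) for the direct extensions of $t$. Regard $P/p$ as
$P/t$ followed by $P/s$. By closure there is $t^*\le^*t$ which decides all the
statements ``$r\Vdash_{P/s}\sigma_i$'', for $r\le s$ and $i<\delta$. Let $S_i$
consist of the $r$ for which the decision is positive.

Finally we prove (1) by induction on the number of blocks. Let $p=s\cat a$ with
$a$ a single block. By (2) there are $a^*\le^*a$ and $S$ such that $s\cat a^*$
forces $\sigma$ to be equivalent to ``$G_s$ meets $S$''. By the induction
hypothesis, a direct extension of $s$ decides the latter statement.
\end{proof}

\section{Properness}\label{s:proper}
As in \cite{Mer}, we call $P_u$ \emph{proper} if for every suitable $N$, every
$p\in P_u\cap N$ has an extension $p^*$ which is $\seq{N,P_u}$-generic. This
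means that $D\cap N$ is predense below $p^*$ for every dense open $D\in N$.

\begin{theorem}\label{proper}
$P_u$ is proper, and $p^*$ may be taken to be a direct extension of $p$.
\end{theorem}
\begin{proof}
Obtain $p^*$ by extending the last function of $p$ to an $N$-generic function
$f$. Let $D\in N$ be dense open, and let $q=s\cat\seq{u,g,B}\in D$ extend $p^*$.
Then $g$ includes a variant $f'$ of $f$. Since $s\in V_\kappa$, the set
\[
Z=\{h\mid\exists B'\ \,s\cat\seq{u,h,B'}\in D\}
\]
is in $N$. It contains $g$, so there is $h\in Z\cap N$ with $h\subseteq f'$. By
elementarity some $s\cat\seq{u,h,B'}$ lies in $D\cap N$. It is compatible with
$q$, because the core of $q$ directly extends its core.
\end{proof}

\section{Cardinals in $V[G]$}\label{s:card}
A condition \emph{lies above} $\delta$ if its first node, and all points in its
first set, have critical point greater than $\delta$.

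\begin{lemma}\label{bounded}
If $s\cat t\in G$ and $t$ lies above $\delta$, then every subset of $\delta$ in
$V[G]$ belongs to $V[G_s]$.
\end{lemma}
\begin{proof}
Every extension of $t$ lies above $\delta$. So Theorem~\ref{prikry}(2), for the
statements ``$i\in\dot X$'', applies to every extension of $s\cat t$. The lemma
follows by density.
\end{proof}

\begin{theorem}\label{cardinals}
For every node $u$, the forcing $P_u$ preserves all cardinals.
\end{theorem}
\begin{proof}
We use induction on $\kappa$. Whenever $s\cat a\in P_u$ with $a$ a block, $P/s$
preserves cardinals by the induction hypothesis. If $\ell=0$, then $P/a$ is
trivial and we are done.

Let $\ell>0$. For each $\delta<\kappa$ some $s\cat a\in G$ has $a$ lying above
$\delta$. By Lemma~\ref{bounded}, no cardinal below $\kappa$ is collapsed, and
hence neither is $\kappa$. If $\dot F\in N$ names a function from $\kappa$ to
$\kappa^+$, an $\seq{N,P_u}$-generic condition forces its range into
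$N\cap\kappa^+$. So Theorem~\ref{proper} shows that $\kappa^+$ is preserved.
Larger cardinals are preserved by Claim~\ref{cc}.
\end{proof}

\begin{corollary}\label{power}
If $I$ is infinite, then $2^\kappa=(|I|^\kappa)^V$ in $V[G]$.
\end{corollary}
\begin{proof}
Claim~\ref{many} gives $2^\kappa\ge|I|$, and so $2^\kappa\ge|I|^\kappa$.
Conversely, let $\dot X\in N$ name a subset of $\kappa$. Below an
$\seq{N,P_u}$-generic condition, $\dot X$ is equivalent to its restriction to
conditions in $N$, which is a name of size at most $\kappa$. In $V$ there are at
most $|P_u|^\kappa=|I|^\kappa$ such names.
\end{proof}

\section{Properties of $\kappa$ in $V[G]$}\label{s:kappa}
\begin{theorem}\label{cofinality}
Let $u=u_\ell$ be constructed from $j$, with $0<\ell<\kappa^+$. If $\ell$ is a
successor or $\cf^V\ell=\kappa$, then $\cf\kappa=\omega$ in $V[G]$. Otherwise
$\cf\kappa=\cf\ell$ in $V[G]$.
\end{theorem}
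\begin{proof}
Fix a one-to-one $h\colon\ell\to\kappa$. For a node $v\in V_\kappa$, let $o(v)$
be the $\ell_v$th element of $h^{-1}[\kappa_v]$, if there is one. Since
$j(h)^{-1}[\kappa]=j[\ell]$, we have $o(v_\nu)=\xi$ for $\xi$-almost all $\nu$.
By (E4), there is a large set of $\nu$ for which $o(v_\nu)$ is defined and
$\{\mu\in O_{v_\nu}\mid o(v_\mu)<o(v_\nu)\}$ is large. Some member of $G$ has its
last set inside this one. Discard the generic nodes up to its next to last node.
By density:
\begin{itemize}
\item[(i)] each $\xi<\ell$ is $o(v)$ for unboundedly many generic $v$;
\item[(ii)] if $v$ is generic and $\kappa_v$ is a limit point of $C_G$, then
$o(w)<o(v)$ for all sufficiently large generic $w$ below $v$.
\end{itemize}

If $\ell$ is a limit, let $\gamma_\xi$ be the critical point of the first generic
node $w$ with $o(w)\ge\xi$. The sequence $\seq{\gamma_\xi\mid\xi<\ell}$ is
nondecreasing and has no largest value. If it were bounded in $\kappa$, its
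supremum would be $\kappa_v$ for a generic $v$, by Claim~\ref{club}, and (ii)
would fail at $v$. So $\cf\kappa=\cf\ell$ in $V[G]$.

If $\ell$ is a successor or $\cf^V\ell=\kappa$, then $\sup h^{-1}[\rho]<\ell$ for
all $\rho<\kappa$. By (i), choose increasing generic nodes $v_n$ with
$o(v_{n+1})\ge\sup h^{-1}[\kappa_{v_n}]$. Suppose their critical points converge
to $\kappa_v<\kappa$. For large $n$ we have $h(o(v))<\kappa_{v_n}$, and so
$o(v_{n+1})\ge o(v)$, contrary to (ii). So $\cf\kappa=\omega$.
\end{proof}

\begin{theorem}\label{regular}
If $\cf\ell>\kappa$, then $\kappa$ is regular in $V[G]$.
\end{theorem}
\begin{proof}
Suppose $s\cat a$ forces $\cf\kappa\le\delta$, where $a$ is a block and
$|P/s|\le\delta<\kappa$. Then $a$ alone forces this, since $P/s$ has size at most
$\delta$. So let $a$ force that $\dot F\colon\delta\to\kappa$ is cofinal. For
$i<\delta$ let $W_i$ be the set of cores $x$ such that, for all sufficiently
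large $\xi<\ell$,
\[
x_{\seq\nu}\Vdash^*\dot F(i)<\kappa_\nu\quad\text{for $\xi$-almost all }\nu .
\]
This set is open, and it contains the core of every condition deciding
$\dot F(i)$.

We check hypothesis (b) of Theorem~\ref{induction}. Suppose
$x_{\seq\mu}\in W_i$ for all $\mu\in X$, where $X\in E_\eta$. We may assume
$X\subseteq R_d$, for a support $d$ including the domain of the last function of
$x$. There are at most $\kappa$ cores $x_{\seq\mu}$, and $\cf\ell>\kappa$. So for
all sufficiently large $\xi>\eta$, each of the sets
\[
A(\mu)=\{\nu\mid x_{\seq{\mu,\nu}}\Vdash^*\dot F(i)<\kappa_\nu\},\qquad\mu\in X,
\]
belongs to $E_\xi$. By Lemma~\ref{diag} and \eqref{positive}, $\xi$-almost all
$\nu$ lie in $A(\mu)$ for every $\mu<\nu$ in $X$, and have $X\dn\nu$ positive.
Adding $\mu\in X\dn\nu$ at the new entry of $x_{\seq\nu}$ gives
$x_{\seq{\mu\nu,\nu}}$, where $\mu\nu\in X$ and $\mu\nu<\nu$. So
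Corollary~\ref{onemeasure}, applied at that entry, gives
$x_{\seq\nu}\Vdash^*\dot F(i)<\kappa_\nu$. Thus $x\in W_i$.

By Theorem~\ref{induction} and closure, some $b\le^*a$ has its core $x$ in every
$W_i$. Take $\xi$ large enough for all $i<\delta$. Then choose $\nu$ addable to
$b$, with $\kappa_\nu>\delta$ and $x_{\seq\nu}\Vdash^*\dot F(i)<\kappa_\nu$ for
all $i$. Intersecting the sets of the $\delta$ witnesses with those of
$b_{\seq\nu}$, we get an extension of $a$ which forces
$\ran\dot F\subseteq\kappa_\nu$. This is a contradiction.
\end{proof}

\begin{theorem}\label{measurable}
If $u$ has a repeat point $\tau$, then $\kappa$ is measurable in $V[G]$.
\end{theorem}
\begin{proof}
Say that $p$ \emph{captures} $\dot X$ if
$p_{\seq\nu}\Vdash\kappa_\nu\in\dot X$ for $\tau$-almost all $\nu$. If $q\le p$,
then $q_{\seq\nu}\le p_{\seq\nu}$ for $\tau$-almost all $\nu$. This is clear for
a direct extension and for a point added to a block other than the last. If
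$q=p_{\seq\mu}$, then $\tau$-almost all $\nu$ have $\ell_\nu>0$, $\mu<\nu$ and
$\dom\mu\subseteq\dom\nu$, and by Lemma~\ref{assoc} adding $\mu/\nu$ to
$p_{\seq\nu}$ gives $q_{\seq\nu}$. So capturing passes to extensions. Since also
$p_{\seq\nu}\le p$, the family
\[
U=\{\dot X^G\subseteq\kappa\mid\text{some }p\in G\text{ captures }\dot X\}
\]
is a proper filter containing all final segments of $\kappa$. To see that it is a
$\kappa$-complete ultrafilter, let $p=s\cat a$, with $a$ a block, force
$\dot F\colon\kappa\to\delta$, where $\delta<\kappa$. It suffices to find an
extension of $p$ which captures a fibre of $\dot F$.

For $i<\delta$ let $W_i$ be the open set of cores $z$, with next to last node
$v$, such that $z\Vdash^*\dot F(\kappa_v)=i$. Take a suitable $N$ containing $p$
and all the $W_i$, and extend the function of $a$ so that it is $N$-generic. Let
$\nu$ be addable to $a$, with $\kappa_\nu>\delta$. Theorem~\ref{prikry}(2), with
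$t=a_{\seq\nu}$, gives $r\le s$ and $i<\delta$ such that the core of
$(r\cat a)_{\seq\nu}$ is in $W_i^+$. There are fewer than $\kappa$ pairs
$\seq{r,i}$, so one pair serves $\tau$-almost all $\nu$.

By Lemma~\ref{functions}, the core of $r\cat a$ has a direct extension $x$ with
$x_{\seq\nu}\in W_i$ for $\tau$-almost all $\nu$. Choose witnesses depending only
on $x_{\seq\nu}$. By Lemma~\ref{sets}(2), some condition with core $x$ captures
$\dot F^{-1}\{i\}$. It has a common extension with $r\cat a\le p$, and that
extension is as required.
\end{proof}

\section{The theorem}\label{s:main}
The preceding sections prove the following. By Proposition~\ref{translate} it
applies to every extender sequence system of \cite{Mer}, with the same index
set, length and repeat points.

\begin{theorem}[Merimovich]\label{main}
Assume GCH. Let $j\colon V\to M$ have critical point $\kappa$, and let $u$ be an
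extender sequence of length $\ell>0$ with index set $I$, constructed from $j$ as
in Section~\ref{s:j}. Then $P_u$ has the $\kappa^{++}$-chain condition, satisfies
Prikry's condition, and is proper. In every generic extension $V[G]$:
\begin{enumerate}
\item All cardinals are preserved, and $C_G$ is a club in $\kappa$.
\item $2^\kappa=(|I|^\kappa)^V$, which is $|I|$ if $\cf^V|I|>\kappa$.
\item If $\ell<\kappa^+$, then $\cf\kappa=\omega$ when $\ell$ is a successor or
$\cf^V\ell=\kappa$, and $\cf\kappa=\cf\ell$ otherwise.
\item If $\cf^V\ell>\kappa$, and in particular if $\ell=\kappa^+$, then $\kappa$
is regular.
\item If $u$ has a repeat point, then $\kappa$ is measurable.
\end{enumerate}
\end{theorem}

If $\ell<\kappa$ is an infinite regular cardinal, a block lying above $\ell$ adds
no subsets of $\ell$, by Lemma~\ref{bounded}. So it forces $\cf\kappa=\ell$.

For an example, let $\kappa<\cf\lambda$, $\lambda<j(\kappa)$ and
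$H_{\lambda^+}\subseteq M$, where $\lambda$ is a cardinal, and take $I=\lambda$.
Then $|\cB|=\lambda$, so $u_\xi\in H_{\lambda^+}\subseteq j(V_\kappa)$ for
$\xi<\lambda^+$, and every length up to $\lambda^+$ is available. The decreasing
filters $\bigcap_{\eta<\xi}E_\eta$ stabilize below $\lambda^+$, so
$u_{\lambda^+}$ has a repeat point. Thus $2^\kappa=\lambda$ can be combined with
any prescribed regular cofinality below $\kappa$, with regularity, or with
measurability.

\section{Concluding remarks}\label{s:remarks}
\begin{enumerate}
\item The trees can be recovered from the induction principle. For a dense open
$D$, let $W_0$ be the set of cores of members of $D$, and let $x\in W_{n+1}$ if
$x_{\seq\nu}\in W_n$ for a positive set of $\nu$. By countable completeness,
Theorem~\ref{induction} applies to $\bigcup_nW_n$. Unwinding membership in $W_n$
gives a tree of height $n$ with positive successor sets, whose branches lead to
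cores of members of $D$.
\item Lemma~\ref{construct} treats each $\xi$ separately, so a different
embedding may be used for each $E_\xi$.
\item We have not treated the extenders of supercompact type in \cite{Mer17}, nor
the separate result of \cite{Mer} on generic filters over submodels of an
iterated ultrapower.
\end{enumerate}

\end{document}
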